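# Causality bound on a non-monotonic Efimov three-body parameter in three-component ⁶Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radio-frequency spectroscopy of an Efimov trimer of ⁶Li has been interpreted in terms of a three-body parameter that varies non-monotonically with energy. We determine how large such a variation can be for arbitrary short-range physics, including closed spin channels. Without loss, the three-body phase can only increase with energy and only decrease with magnetic field. With loss, a change in the opposite direction between two intervals is at most the inelasticity between them times a ratio of elliptic integrals, and this factor is optimal. The bound ties the anomaly in the trimer binding energy to the trimer linewidth.

---

Efimov showed in 1970 that three particles with resonant short-range forces bind into a geometric series of trimers [1]. Their energies are fixed by the pair scattering lengths and a three-body parameter $\Lambda$, and a second parameter $\eta$ describes their decay to deep dimers [2]. Since the first observation in cesium [3], these two numbers have been fitted in many gases. The mixture of the three lowest hyperfine states of ⁶Li provides a demanding test. One trimer can be followed from the three-atom threshold near 895 G [4] to its merging with the $|23\rangle$ dimer at 685 G [5,6].

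These two points do not give the same $\Lambda$, even when two-body range corrections are included, and an energy-dependent $\Lambda$ was introduced to reconcile them [5,7]. Radio-frequency (RF) association then gave access to the binding energy at intermediate fields [8]. By working at 70 nK to suppress the thermal shift, Nakajima *et al.* found the trimer less bound than predicted and inferred a non-monotonic $\Lambda(E)$ [9]. They left its origin open and suggested an interaction between the closed-channel molecule and the third atom.

The value near 895 G has since been refined [10], and closed-channel effects have been calculated in specific models [11,12]. The variation in ⁶Li is nevertheless still described by fitted functions [13], with $\Lambda$ and $\eta$ adjusted independently [5,10,14]. To our knowledge, it has not been established which variations a Hamiltonian can produce.

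In this Letter, we derive an optimal, model-independent bound on the variation of the three-body parameter with energy and with magnetic field. It shows that a non-monotonic dependence on either variable alone requires loss, and it gives the minimum amount. The tools are classical: Wigner's $R$ matrix and causality condition [15,16], the relation between phase and attenuation [17], and Littlewood's lemma [18]. Related finite-band bounds are known in optics [19]. What is new is the analyticity of the three-body parameter in the field, the sharp inequality it obeys, and the consequences for ⁶Li. We report no new measurement.

We use the hyperradius $R^2=(r_{12}^2+r_{23}^2+r_{31}^2)/3$ for atoms of mass $m$. Configuration space is divided at a radius $R_0$ of a few van der Waals lengths ($r_{\rm vdW}\approx31\,a_0$), which is small compared with the scattering lengths. Near $R_0$ only the Efimov channel has no centrifugal barrier. Its wave function is $R^{-2}F(R)\Phi$, where $\Phi$ is a normalized function of the hyperangles and spins. We define the complex three-body phase $\zeta=\theta+i\eta$ by

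$$
\frac{R_0F'(R_0)}{F(R_0)}=s_0\cot\zeta,\qquad s_0\approx1.00624. \tag{1}
$$

In the scaling region $F\propto\sin[s_0\ln(R/R_0)+\zeta]$. Thus $\theta=s_0\ln\Lambda+\text{const}$, up to a correction evaluated below. Apart from a sign, $S=e^{2i\zeta}$ is the amplitude for reflection from the interior [2,10].

We make one physical assumption, which underlies any description by a single three-body parameter: the interior communicates with the exterior through this one fixed channel. The other channels obey a boundary condition at $R_0$ that does not depend on energy or field. The interior Hamiltonian is otherwise arbitrary and has the form

$$
H+BM-iW. \tag{2}
$$

Here $H$ is self-adjoint, bounded below and independent of the field $B$. It contains the kinetic energy, the hyperfine coupling and all two- and three-body potentials. Decay may be described by a continuous spectrum of $H$ or by a bounded absorbing potential $W\ge0$.

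The operator $M$ is the Zeeman energy per unit field with its lowest eigenvalue subtracted, so it is bounded and $M\ge0$. The energy $E$ is measured from that lowest Zeeman energy. The hypothesis that $\Lambda$ depends only on the binding energy is the special case $M=0$, with $E$ measured from the three-atom threshold.

Multiplying the interior Schrödinger equation by a test function and integrating by parts leaves one surface term:

$$
A|\Psi\rangle=\frac{\hbar^2}{2m}R_0F'(R_0)\,|f\rangle,\qquad A=H+BM-iW-E,
$$

where $\langle f|\Psi\rangle=F(R_0)$. In this equation $H$ is defined by its quadratic form with $F(R_0)$ left free, and it includes the real surface term produced by the factor $R^{-2}$. Comparison with Eq. (1) gives

$$
\tan\zeta=\epsilon\,g(E,B),\qquad g=\langle f|A^{-1}|f\rangle,\qquad \epsilon=\frac{\hbar^2s_0}{2m}. \tag{3}
$$

We now let both $E$ and $B$ be complex. For $\operatorname{Im}E>0$ and $\operatorname{Im}B\le0$, the imaginary part of $A$ is at most $-\operatorname{Im}E$. Hence $A^{-1}$ exists and is analytic. With $u=A^{-1}f$ we have $g=\langle Au|u\rangle$, and therefore

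$$
\operatorname{Im}g=\operatorname{Im}E\,\|u\|^2-\operatorname{Im}B\,\langle u|M|u\rangle+\langle u|W|u\rangle\ge0. \tag{4}
$$

It follows that $S=(1+i\epsilon g)/(1-i\epsilon g)$ is analytic, with $|S|\le1$, in the upper half plane of $E$ and the lower half plane of $B$. Physical values are the limits at $E+i0$. We take $S$ to be continuous up to these limits and nonzero in the window considered, which means that $\eta$ is finite there.

To state the bound, take four points $x_1<x_2<x_3<x_4$ on the energy axis or on the field axis. They define two intervals $I_1=[x_1,x_2]$ and $I_2=[x_3,x_4]$, the gap $G=[x_2,x_3]$, and the remainder $O$ of the axis. Let $\langle\cdot\rangle$ denote the normalized average over each of these sets with weight $dx/\sqrt{|P(x)|}$, where $P(x)=\prod_j(x-x_j)$. Define

$$
L=\frac{K(1-\lambda)}{K(\lambda)},\qquad \lambda=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}, \tag{5}
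$$

where $K(\lambda)=\int_0^{\pi/2}(1-\lambda\sin^2t)^{-1/2}dt$. With $\theta$ followed continuously from $x_1$ to $x_4$, our main result is

$$
\langle\theta\rangle_1-\langle\theta\rangle_2\le L\big(\langle\eta\rangle_G-\langle\eta\rangle_O\big)\qquad(x=E,\ B\text{ fixed}), \tag{6a}
$$

$$
\langle\theta\rangle_2-\langle\theta\rangle_1\le L\big(\langle\eta\rangle_G-\langle\eta\rangle_O\big)\qquad(x=B,\ E\text{ fixed}). \tag{6b}
$$

Since $\eta\ge0$, the term $\langle\eta\rangle_O$ may be dropped. No information from outside the window is then needed.

To prove Eq. (6a), set $s(z)=S(z+i\delta,B)$ with small $\delta>0$. This function is analytic and bounded by one in the closed upper half plane, and it has no zero on $[x_1,x_4]$. The Schwarz–Christoffel map

$$
w(z)=X+iY=C\int_{x_2}^{z}\frac{dt}{\sqrt{P(t)}} \tag{7}
$$

sends the upper half plane onto a rectangle. We choose $C>0$ so that its height is one. The sets $I_1$, $G$, $I_2$ and $O$ become the left, bottom, right and top sides, and the weighted averages become uniform averages along these sides. The integrals of $|P|^{-1/2}$ over $G$ and $I_1$ are $2K(1-\lambda)$ and $2K(\lambda)$, each divided by $\sqrt{(x_3-x_1)(x_4-x_2)}$. The width of the rectangle is therefore $L$.

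Inside the rectangle let $\eta=-\tfrac12\ln|s|\ge0$, and define

$$
U(Y)=\int_0^L\eta(X,Y)\,dX,\qquad D(Y)=\theta(L,Y)-\theta(0,Y).
$$

In $D$, the phase is continued along the left, bottom and right sides, where $s$ does not vanish. Below any height $Y<1$, the function $s$ has a finite number $n(Y)$ of zeros. They give integrable logarithmic singularities, so $U$ is continuous.

On a horizontal line that contains no zero, the Cauchy–Riemann equation $\partial_Y\eta=\partial_X\theta$ shows that $U'(Y)$ is the change of $\theta$ along that line. The argument principle, applied to the part of the rectangle below the line, evaluates this change:

$$
U'(Y)=D(Y)-\pi n(Y)\le D(Y). \tag{8}
$$

We integrate from $Y=0$ to $Y\to1$ and use

$$
U(0)=L\langle\eta\rangle_G,\qquad \int_0^1D\,dY=\langle\theta\rangle_2-\langle\theta\rangle_1,\qquad \liminf_{Y\to1}U(Y)\ge L\langle\eta\rangle_O .
$$

The last relation is Fatou's lemma. This gives Eq. (6a) at finite $\delta$. The inequality survives the limit $\delta\to0$, by uniform convergence on $[x_1,x_4]$ and by Fatou's lemma on $O$.

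For Eq. (6b) we apply the same argument to $s(z)=S(E+i\delta,-z)$. The reflection $B=-z$ exchanges the two intervals and leaves $\lambda$ unchanged. This completes the proof.

The factor $L$ cannot be reduced. For $0<\eta_0<\pi/2L$, consider

$$
\zeta(z)=\eta_0\,[\,w(\infty)-w(z)\,]. \tag{9}
$$

Its imaginary part $\eta_0(1-Y)$ equals $\eta_0$ on $G$, vanishes on $O$, and never exceeds $\eta_0$. Its real part is constant on each of $I_1$ and $I_2$ and drops by $L\eta_0$ between them. Equation (6a) is therefore an equality.

This phase comes from an interior of the form (2). Because $|\theta|<\pi/2$, the function $\tan\zeta$ is bounded. It is also real on $O$ and zero at infinity. Schwarz reflection and Cauchy's formula then give

$$
\tan\zeta(z)=\int_{x_1}^{x_4}\frac{\rho(t)\,dt}{t-z},\qquad \rho(t)=\frac1\pi\operatorname{Im}\tan\zeta(t)\ge0.
$$

This is Eq. (3) for a band of three-body levels with energies $t$, couplings $f(t)=\sqrt{\rho(t)/\epsilon}$, and $M=W=0$. Levels with energies $E+\mu(t+B)$, where $\mu>0$, and couplings $\sqrt{\mu\rho/\epsilon}$ saturate Eq. (6b) in the same way.

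For three equal consecutive intervals, $\lambda=1/4$ and $L=1.28$. For small $\lambda$, $L\simeq\pi^{-1}\ln(16/\lambda)$, which diverges as an interval shrinks to a point. Isolated values of $\Lambda$ thus give no lower bound on the loss. Data over a continuous range, such as RF spectroscopy provides, do give one.

If $\eta=0$ in the window, shrinking both intervals to points shows that $\theta$ is nondecreasing in $E$ and nonincreasing in $B$. A non-monotonic curve has both a rising and a falling flank. No lossless interior can produce one through its energy dependence alone or through its field dependence alone. This includes a lossless short-range interaction between the closed-channel molecule and the third atom. Equation (6) also works in reverse. When the loss outside exceeds that in the gap, $\theta$ is forced to vary, so $\Lambda$ and $\eta$ are not independent functions.

With loss, non-monotonic behavior needs no energy dependence at all. For one decaying spin-flipped level, weakly coupled to the Efimov channel, Eq. (3) gives

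$$
\zeta\simeq\zeta_0+\frac{v}{B-B_r-ib},\qquad v,b>0.
$$

The phase falls to a minimum at $B_r-b$. It then rises by $v/b$, which equals the height of the loss peak.

In an experiment, $E$ and $B$ change together. Let the probed energy $E(B)$ span a range $\Delta E$, and let $\tau=2\hbar\max|\partial\theta/\partial E|$ be the largest interior time delay in the window. Replacing $E(B)$ by its midpoint value changes each average of $\theta$ by at most $\tau\Delta E/4\hbar$. Along the measured curve, Eq. (6b) therefore gives

$$
\langle\theta\rangle_2-\langle\theta\rangle_1\le L\,\eta_{\max}+\frac{\tau\,\Delta E}{2\hbar}, \tag{10}
$$

where $\eta_{\max}$ is the largest inelasticity in the gap over this energy range. Likewise, a fall with increasing energy is at most $L\eta_{\max}+\Delta B\max|\partial\theta/\partial B|$. A lossless non-monotonic curve thus needs a delay to produce its rise and a field dependence to produce its fall.

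Equations (6) and (10) are exact for the phase at $R_0$. To compare with fitted parameters, we relate it to the zero-range phase $\zeta_*=s_0\ln(\Lambda R_0)+i\eta_*+\text{const}$. To first order in $R/a_{ij}$, the zero-range radial equation is

$$
(R\partial_R)^2F+\big(\sigma^2+2m\mathcal ER^2/\hbar^2\big)F=0,
$$

where $\mathcal E$ is the energy relative to threshold. For equal scattering lengths $a$, the function $\sigma(R)$ satisfies [2]

$$
\sigma\cosh\frac{\pi\sigma}{2}-\frac{8}{\sqrt3}\sinh\frac{\pi\sigma}{6}=\frac{\sqrt2R}{a}\sinh\frac{\pi\sigma}{2}.
$$

Linearizing gives $\sigma=s_0+cR/a$ with $c=0.954$. For unequal scattering lengths, permutation symmetry replaces $1/a$ at this order by $\gamma=(a_{12}^{-1}+a_{23}^{-1}+a_{31}^{-1})/3$. The local phase defined as in Eq. (1) then obeys $R\partial_R\zeta=s_0+2c\gamma R\sin^2\zeta$, up to second-order terms. Integrating from $R=0$ yields

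$$
\zeta\simeq\zeta_*+c\gamma R_0\left[1-\frac{\cos(2\zeta-\varphi)}{\sqrt{1+4s_0^2}}\right],\qquad\tan\varphi=2s_0. \tag{11}
$$

The correction vanishes as $R_0\to0$. For real $\zeta$ the bracket is positive, and in ⁶Li $\gamma$ decreases as the field and the trimer energy increase. The correction therefore adds a rise to $\ln\Lambda$ and cannot imitate a fall.

We have $\gamma\approx5.7\times10^{-4}a_0^{-1}$ at 685 G [20] and $\gamma\approx-2.1\times10^{-4}a_0^{-1}$ at 891 G [10]. For $R_0=100\,a_0$ and $\eta\le0.3$, the added rise between these fields is at most 0.12. Effective-range corrections may be of similar size and are not evaluated here, so the numbers that follow are estimates.

We first apply the bound to the RF spectrum. Let $\delta E_b$ be the deviation of the binding energy from that at a constant real phase $\theta_0$, and let $Z=\partial E_b/\partial\theta>0$. To first order, $\delta E_b=Z(\theta-\theta_0)$ and the full linewidth is $\Gamma=2Z\eta$. For a three-body parameter that depends only on energy, Eq. (6a) becomes

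$$
\Big\langle\frac{\delta E_b}{Z}\Big\rangle_1-\Big\langle\frac{\delta E_b}{Z}\Big\rangle_2\le\frac L2\Big\langle\frac{\Gamma}{Z}\Big\rangle_G. \tag{12}
$$

Across three equal energy intervals with nearly constant $Z$, the anomaly can fall by at most $0.64\,\Gamma$. The width $\Gamma/h\approx30$ kHz reported in Ref. [9] limits this fall to about 20 kHz. A larger fall would exclude every purely energy-dependent model. Close to 685 G, where $Z\to0$, Eq. (6a) must be used directly.

We next consider the rise of $\Lambda$ between the two loss resonances. We use model B′ of Ref. [5], which reproduces the zero-range value of $\eta$ at 895 G, so that $\ln\Lambda$ tracks the phase. It gives $\Lambda a_0=0.185$ and $\eta=0.30$ at 685 G, and $\Lambda a_0=0.244$ and $\eta=0.016$ at 895 G. The phase rises by 0.28 while the binding energy changes by only about $h\times0.6$ MHz. As an energy dependence, this requires $\tau\sim0.1\ \mu$s, whereas the transit time of the interior is $mR_0^2/\hbar\approx3$ ns. Even the monotonic model therefore presupposes a long-lived compact three-body state.

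Without such a state, the rise is limited by Eq. (10). The Breit–Rabi formula and the dimer energy give $\Delta E\approx h\times5$ MHz, so the delay term is about 0.05. Taking $\Lambda$ constant across each resonance, we choose $I_1=[675,695]$ G and $I_2=[860,930]$ G, for which $L=1.97$. This gives $\eta_{\max}\gtrsim0.14$, or $0.06$ if the delay term and Eq. (11) both take their full size. The discrepancy in $\Lambda$ then requires enhanced loss, such as that found at 685 G.

If the RF values of $\Lambda$ stay at or below the 685 G value up to 740 G, we may instead take $I_1=[685,740]$ G, for which $L=1.55$. The inelasticity must then reach 0.18 (0.07 with the full corrections) somewhere between 740 G and 860 G. For comparison, the low-temperature fits near 895 G give 0.03–0.05 [10].

Experiments fix $\theta$ only modulo $\pi$, which leaves one further possibility. The apparent rise could be a fall by $\pi-0.28$, which is allowed without loss. This would be a three-body Feshbach resonance, and the features at 685 G and 895 G would belong to different members of the Efimov series. We have not refitted the RF spectra, and our analysis does not decide between these alternatives.

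In summary, we have shown that the Efimov reflection amplitude is a bounded analytic function of both energy and magnetic field, and we have obtained the optimal bound that this places on the three-body parameter. A lossless, non-monotonic energy dependence is impossible, and with loss its size is limited by the trimer linewidth. In ⁶Li, the published parameters point to enhanced loss, a long-lived compact state, or a three-body resonance between the two known features. Measuring the position and width of the trimer line together above 740 G would test these possibilities.

---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] T. Kraemer *et al.*, Nature **440**, 315 (2006).

[4] J. R. Williams *et al.*, Phys. Rev. Lett. **103**, 130404 (2009).

[5] S. Nakajima, M. Horikoshi, T. Mukaiyama, P. Naidon, and M. Ueda, Phys. Rev. Lett. **105**, 023201 (2010). The fitted values are from Table I of arXiv:1003.1800.

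[6] T. Lompe *et al.*, Phys. Rev. Lett. **105**, 103201 (2010).

[7] P. Naidon and M. Ueda, C. R. Physique **12**, 13 (2011).

[8] T. Lompe *et al.*, Science **330**, 940 (2010).

[9] S. Nakajima, M. Horikoshi, T. Mukaiyama, P. Naidon, and M. Ueda, Phys. Rev. Lett. **106**, 143201 (2011); arXiv:1010.1954.

[10] B. Huang, K. M. O'Hara, R. Grimm, J. M. Hutson, and D. S. Petrov, Phys. Rev. A **90**, 043636 (2014).

[11] C. Langmack, R. Schmidt, and W. Zwerger, arXiv:1709.00749.

[12] T. Secker *et al.*, arXiv:2011.14332.

[13] P. Naidon and S. Endo, Rep. Prog. Phys. **80**, 056001 (2017).

[14] A. N. Wenz *et al.*, Phys. Rev. A **80**, 040702(R) (2009).

[15] E. P. Wigner and L. Eisenbud, Phys. Rev. **72**, 29 (1947); E. P. Wigner, Phys. Rev. **98**, 145 (1955).

[16] For the two-body effective range, see H.-W. Hammer and D. Lee, Ann. Phys. **325**, 2212 (2010).

[17] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); J. S. Toll, Phys. Rev. **104**, 1760 (1956).

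[18] J. E. Littlewood, Proc. Cambridge Philos. Soc. **22**, 295 (1924). Equation (8) is the differential form of this lemma.

[19] G. W. Milton, D. J. Eyre, and J. V. Mantese, Phys. Rev. Lett. **79**, 3062 (1997).

[20] M. Bartenstein *et al.*, Phys. Rev. Lett. **94**, 103201 (2005).
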